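\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ind}{index}

\title{Units and roots of a product system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhat, Lindsay and Mukherjee proved that the roots of a unit in a spatial product system form a Hilbert space whose dimension is the index, and that together with the unit they generate the type I part. We give a short proof of this theorem from the definitions. A single inner product identity shows that certain products and sums over partitions converge, and that the limits define mutually inverse maps between roots and suitably scaled units. The proof uses neither Fock space nor stochastic integration. Arveson's classification of type I systems, on which the original proof rests, becomes a corollary.
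\end{abstract}

\maketitle

\section{Introduction}

Product systems were introduced by Arveson (\cite{Arv}) in order to classify $E_0$-semigroups up to cocycle conjugacy. Such a system consists of Hilbert spaces $\E_t$, $t>0$, with a multiplication identifying $\E_s\otimes\E_t$ with $\E_{s+t}$. Its most accessible invariants come from its units, the non-zero measurable solutions of $u_{s+t}=u_su_t$. The units generate a subsystem $\E^I$, called the type I part. Their inner products determine a Hilbert space, whose dimension is called the index.

Bhat, Lindsay and Mukherjee (\cite{BLM}, \cite{BLM2}) showed that both invariants can be found by solving a linear equation. A root of a unit $u$ is a measurable section $a$, orthogonal to $u$, such that $a_{s+t}=a_su_t+u_sa_t$. Their main theorem states that the roots of $u$ form a Hilbert space of dimension equal to the index, and that $u$ and its roots generate $\E^I$ (Proposition 11, Theorem 13 and Corollaries 14 and 15, \cite{BLM}). They go on to apply it to Powers sums and to cluster systems. Their proof is a reduction to Fock space. Inclusion systems are used to place the roots in $\E^I$. Arveson's classification, together with the transitivity of the automorphism group of a Fock system on normalized units, identifies $(\E^I,u)$ with a Fock system and its vacuum. The roots of the vacuum are then computed in Guichardet's picture.

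A second route is due to Margetts and Srinivasan (Section 5, \cite{MS}), who had obtained the index formula from a bijection between roots, which they call centred addits, and the units $v$ with $\ip{u_t}{v_t}=1$. They develop an It\^o integral of adapted processes against a root. The exponential of a root is the solution of a stochastic integral equation, and the logarithm of a unit is a limit of sums. This method has since been used for multiparameter CAR flows (\cite{Arj}, \cite{NS}).

We prove the theorem through the same bijection, but without any of these tools. To a section $x$ orthogonal to $u$ and a partition $\bs$ we attach a finite product $\Pi_\bs x$ and its linear term $\Sigma_\bs x$. The proof rests on the evident identity
\[
\ip{\Sigma_\bs x}{\Pi_\bs y}=\ip{\Sigma_\bs x}{\Sigma_\bs y}.
\]
Applied inside each interval of a coarser partition, it reduces the existence of both the exponential and the logarithm to Pythagoras' theorem. Applied once more, it shows that they are inverse to each other. The only outside result needed is the form of the measurable solutions of Cauchy's functional equations.

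What we offer as new is this short argument, and not the maps themselves. The passage between multiplicative and additive vectors in a continuous tensor product goes back to Araki and Woods (\cite{AW}), and was developed by Tsirelson and Vershik (\cite{TV}; see also Section 6, \cite{Tsi}). Liebscher and Skeide (\cite{LS}) construct units as limits of products over partitions, by comparison with a unit in a possibly larger system. Our Lemma \ref{pyth} is the usual convergence argument for square integrable martingales and reversed martingales. Its application to the products is an instance of the lifting of units from an inclusion system, due to Bhat and Mukherjee (Theorem 10, \cite{BM}).

Section 2 recalls the definitions and fixes the notation for partitions. Section 3 contains the proof of the main result, Theorem \ref{main}. In Section 4, which is not needed for that proof, we deduce the facts about Fock space that serve as input in \cite{BLM}.

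\section{Product systems and partitions}

Inner products are linear in the second variable. A product system $\E$ (see \cite{Arv}) is a measurable family $(\E_t)_{t>0}$ of separable Hilbert spaces with a measurable, associative, bilinear multiplication $\E_s\times\E_t\to\E_{s+t}$, such that the products are total in $\E_{s+t}$ and
\[
\ip{xy}{x'y'}=\ip{x}{x'}\ip{y}{y'},\qquad x,x'\in\E_s,\quad y,y'\in\E_t.
\]
One-dimensional fibres are allowed. We use the measurable structure only as follows. Inner products, pointwise limits, and linear combinations with measurable coefficients of measurable sections are measurable. So is $t\mapsto x^1_{t/n}\cdots x^n_{t/n}$, if $x^1,\ldots,x^n$ are measurable sections.

A product subsystem is a family of closed subspaces $\mathcal F_t\subset\E_t$ with $\overline{\mathrm{span}}\,\mathcal F_s\mathcal F_t=\mathcal F_{s+t}$. The subsystem generated by a set of sections is the smallest one containing them.

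\begin{defn}
A unit is a measurable section $u$ of non-zero vectors with $u_{s+t}=u_su_t$ for all $s,t>0$. It is normalized if $\|u_t\|=1$ for all $t$. If $\E$ has a unit it is called spatial, and the subsystem generated by all its units is called the type I part, $\E^I$.
\end{defn}

Thus $\E^I_t$ is the closed span of the products $v^1_{s_1}\cdots v^n_{s_n}$, where the $v^j$ are units and $\sum s_j=t$.

Recall that a measurable function $f:(0,\infty)\to\C$ with $f(s+t)=f(s)+f(t)$ has the form $ct$. One with $f(s+t)=f(s)f(t)$ either vanishes identically or has the form $e^{ct}$. For units $v,w$, the function $\ip{v_t}{w_t}$ is of the second kind. It does not vanish identically, for otherwise the vectors $v_rw_{1-r}$, $0<r<1$, would be an uncountable orthogonal family in $\E_1$. So there is a unique $\gamma(v,w)\in\C$ with
\[
\ip{v_t}{w_t}=e^{t\gamma(v,w)},\qquad t>0.
\]

\begin{defn}\label{index}
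Let $\E$ be spatial. On the finitely supported complex functions $f$ on the set of units with $\sum_v f(v)=0$, consider the positive semidefinite form
\[
\ip{f}{g}=\sum_{v,w}\overline{f(v)}\,g(w)\,\gamma(v,w).
\]
Let $H(\E)$ be the Hilbert space obtained by factoring out the null vectors and completing. The index of $\E$ is $\dim H(\E)$.
\end{defn}

Let $J_t$ be the set of partitions of $t$, that is, of tuples $\bs=(s_1,\ldots,s_n)$ of positive numbers with sum $t$. Write $|\bs|=\max_j s_j$, and denote concatenation by $\smile$. We say that $\bs$ refines $\br=(r_1,\ldots,r_m)$, and write $\br\le\bs$, if $\bs=\bs_1\smile\cdots\smile\bs_m$ with $\bs_i\in J_{r_i}$. Any two elements of $J_t$ have a common refinement. \emph{All limits over $J_t$ are taken as $|\bs|\to0$.} Since $\sum_j s_j^2\le t|\bs|$, we have
\begin{equation}\label{scalar}
\prod_j(1+cs_j)\to e^{ct}\quad(c\ge0),\qquad
\sum_j(e^{cs_j}-1)\to ct\quad(c\in\C).
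\end{equation}

\begin{lem}\label{pyth}
Let $(z_\bs)_{\bs\in J_t}$ be vectors in a Hilbert space such that $\|z_\bs\|^2$ has a finite limit. Suppose that whenever $\br\le\bs$, the inner product $\ip{z_\br}{z_\bs}$ equals $\|z_\br\|^2$ or $\|z_\bs\|^2$. Then $z_\bs$ converges in norm.
\end{lem}

Proof: For $\br\le\bs$ the hypothesis gives $\|z_\br-z_\bs\|^2=\bigl|\,\|z_\br\|^2-\|z_\bs\|^2\bigr|$. As $|\bs|\le|\br|$, this tends to $0$ as $|\br|\to0$, uniformly in $\bs\ge\br$. Comparing two partitions with a common refinement, we obtain the Cauchy condition. \qed

\section{Roots, units and the index}

In this section $u$ is a fixed normalized unit of a product system $\E$.

\begin{defn}
An additive unit of $u$ is a measurable section $a$ with $a_{s+t}=a_su_t+u_sa_t$ for all $s,t>0$. It is a root if moreover $a_t\perp u_t$ for all $t$. We write $R_u$ for the space of roots, and $U_u$ for the set of units $v$ with $\ip{u_t}{v_t}=1$ for all $t$.
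\end{defn}

The first proposition is elementary, and is proved as in \cite{BLM} and \cite{MS}.

\begin{prop}\label{hilbert}
The additive units of $u$ form a Hilbert space under $\ip ab=\ip{a_1}{b_1}$, in which $R_u$ is a closed subspace of codimension one. For $a,b\in R_u$ we have $\ip{a_t}{b_t}=t\ip ab$.
\end{prop}

Proof: For roots $a,b$ the function $\ip{a_t}{b_t}$ is measurable and additive, so it equals $t\ip ab$. Hence the form is definite on $R_u$, and a Cauchy sequence of roots converges in every fibre. The limit is again a root, so $R_u$ is complete. For any additive unit $a$ the function $\ip{u_t}{a_t}$ is measurable and additive, say equal to $\lambda t$, and then $(a_t-\lambda tu_t)_{t>0}$ is a root. So the space of additive units is the orthogonal sum of $R_u$ and the line spanned by $(tu_t)_{t>0}$. \qed

\medskip

For a section $x$ with $x_t\perp u_t$ for all $t$, and for $\bs=(s_1,\ldots,s_n)\in J_t$, define two vectors of $\E_t$ by
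\[
\Pi_\bs x=(u_{s_1}+x_{s_1})\cdots(u_{s_n}+x_{s_n}),\qquad
\Sigma_\bs x=\sum_{j=1}^n u_{s_1}\cdots u_{s_{j-1}}\,x_{s_j}\,u_{s_{j+1}}\cdots u_{s_n}.
\]
Then $\ip{u_t}{\Pi_\bs x}=1$ and $\ip{u_t}{\Sigma_\bs x}=0$. Let $y$ be another such section. The $j$-th summand of $\Sigma_\bs x$ has inner product $\ip{x_{s_j}}{y_{s_j}}$ both with $\Pi_\bs y$ and with $\Sigma_\bs y$. Therefore
\begin{equation}\label{key}
\ip{\Sigma_\bs x}{\Pi_\bs y}=\ip{\Sigma_\bs x}{\Sigma_\bs y}=\sum_j\ip{x_{s_j}}{y_{s_j}}.
\end{equation}

We apply this to roots and to the sections $v-u$ with $v\in U_u$. The latter are orthogonal to $u$, and
\begin{equation}\label{cov}
\ip{v_t-u_t}{w_t-u_t}=e^{t\gamma(v,w)}-1,\qquad v,w\in U_u.
\end{equation}
Iterating the equations that define roots and units, we get for every $\bs\in J_t$
\begin{equation}\label{fixed}
\Sigma_\bs a=a_t\quad(a\in R_u),\qquad \Pi_\bs(v-u)=v_t\quad(v\in U_u).
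\end{equation}
Now we interchange $\Sigma$ and $\Pi$.

\begin{prop}\label{exist}
For $a\in R_u$, $v\in U_u$ and $t>0$, the norm limits
\[
\Exp(a)_t=\lim_{\bs\in J_t}\Pi_\bs a,\qquad
\Log(v)_t=\lim_{\bs\in J_t}\Sigma_\bs(v-u)
\]
exist. Moreover $\Exp(a)\in U_u$ and $\Log(v)\in R_u$.
\end{prop}

Proof: Put $y=v-u$. Let $\br=(r_1,\ldots,r_m)\le\bs=\bs_1\smile\cdots\smile\bs_m$, where $\bs_i\in J_{r_i}$. By \eqref{fixed} we have $a_{r_i}=\Sigma_{\bs_i}a$ and $y_{r_i}=\Pi_{\bs_i}y-u_{r_i}$. So \eqref{key}, applied to $\bs_i$, gives
\[
\ip{u_{r_i}+a_{r_i}}{\Pi_{\bs_i}a}=1+\|a_{r_i}\|^2,\qquad
\ip{y_{r_i}}{\Sigma_{\bs_i}y}=\|\Sigma_{\bs_i}y\|^2.
\]
Now $\Pi_\bs a=(\Pi_{\bs_1}a)\cdots(\Pi_{\bs_m}a)$ and $\Sigma_\bs y=\sum_i u_{r_1}\cdots(\Sigma_{\bs_i}y)\cdots u_{r_m}$, where $\Sigma_{\bs_i}y\perp u_{r_i}$. Multiplying the first equalities over $i$, and adding the second, we obtain
\[
\ip{\Pi_\br a}{\Pi_\bs a}=\|\Pi_\br a\|^2,\qquad
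\ip{\Sigma_\br y}{\Sigma_\bs y}=\|\Sigma_\bs y\|^2.
\]
The squared norms
\[
\|\Pi_\bs a\|^2=\prod_j(1+s_j\|a\|^2),\qquad
\|\Sigma_\bs y\|^2=\sum_j(e^{s_j\gamma(v,v)}-1)
\]
converge by \eqref{scalar}. Hence both limits exist by Lemma \ref{pyth}.

The limits can be computed along $\bs=(t/n,\ldots,t/n)$, so they are measurable in $t$. Their inner products with $u_t$ are $1$ and $0$ respectively. Finally, for $\bs\in J_t$ and $\bs'\in J_{t'}$,
\[
\Pi_{\bs\smile\bs'}a=(\Pi_\bs a)(\Pi_{\bs'}a),\qquad
\Sigma_{\bs\smile\bs'}y=(\Sigma_\bs y)u_{t'}+u_t(\Sigma_{\bs'}y).
\]
In the limit these say that $\Exp(a)$ is a unit and that $\Log(v)$ is an additive unit. \qed

\begin{prop}\label{inverse}
The map $\Log:U_u\to R_u$ is a bijection with inverse $\Exp$, and
\begin{equation}\label{isom}
\ip{\Log v}{\Log w}=\gamma(v,w),\qquad v,w\in U_u.
\end{equation}
\end{prop}

Proof: Let $\bs\in J_1$. By \eqref{key} and \eqref{cov},
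\[
\ip{\Sigma_\bs(v-u)}{\Sigma_\bs(w-u)}=\sum_j(e^{s_j\gamma(v,w)}-1),
\]
and \eqref{isom} follows from \eqref{scalar}. If $\Log v=\Log w$, then by \eqref{isom} the four inner products in the expansion of $\|v_t-w_t\|^2$ are equal, so $v=w$. Thus $\Log$ is injective.

For $b\in R_u$ we have $b_1=\Sigma_\bs b$, so \eqref{key} reads $\ip{b_1}{\Sigma_\bs y}=\ip{b_1}{\Pi_\bs y}$. Take $y=v-u$ with $v\in U_u$, and then $y=a\in R_u$. Using \eqref{fixed} and passing to the limit, we get
\begin{equation}\label{dual}
\ip{b}{\Log v}=\ip{b_1}{v_1},\qquad \ip ba=\ip{b_1}{\Exp(a)_1}.
\end{equation}
With $v=\Exp(a)$ this gives $\ip{b}{\Log\Exp(a)}=\ip ba$ for every $b\in R_u$. Hence $\Log\Exp(a)=a$. \qed

\begin{thm}\label{main}
Let $u$ be a normalized unit of a product system $\E$.

(i) The Hilbert space $R_u$ is isomorphic to $H(\E)$. In particular $\dim R_u=\ind\E$.

(ii) Every root of $u$ lies in $\E^I$, and $u$ together with its roots generates $\E^I$.
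\end{thm}

Proof: For any unit $v$, put $v^0_t=e^{-t\gamma(u,v)}v_t$. Then $v^0\in U_u$.

(i) By \eqref{isom},
\[
\gamma(v,w)=\ip{\Log v^0}{\Log w^0}+\overline{\gamma(u,v)}+\gamma(u,w).
\]
The last two terms contribute nothing to the form of Definition \ref{index}, because $f$ and $g$ have sum zero. So $f\mapsto\sum_v f(v)\Log v^0$ induces an isometry $H(\E)\to R_u$. It is onto, since it maps $\delta_{\Exp(a)}-\delta_u$ to $a$.

(ii) A product subsystem containing all units contains the vectors $\Sigma_\bs(v-u)$, $v\in U_u$, and hence their limits. By Proposition \ref{inverse} it contains every root. Conversely, a product subsystem containing $u$ and all its roots contains the vectors $\Pi_\bs a$, $a\in R_u$, and hence their limits. By Proposition \ref{inverse} it contains every $v^0$, and so every unit $v$. \qed

\begin{rem}
Normalization is no restriction. An arbitrary unit has the form $(e^{\lambda t}u_t)_{t>0}$ with $u$ normalized, and its roots are exactly the sections $(e^{\lambda t}a_t)_{t>0}$ with $a\in R_u$. So the theorem holds for every unit.
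\end{rem}

\section{Type I product systems}

For a separable Hilbert space $K$, let $\Gamma_t(K)$ be the symmetric Fock space over $L^2([0,t],K)$. Its exponential vectors satisfy $\ip{e(f)}{e(g)}=e^{\ip fg}$, and they are total when $f$ runs through a dense set. The Fock product system $\Gamma(K)$ has the multiplication $e(f)e(g)=e(f\smile g)$, where $f\smile g$ is $f$ followed by $g$. Its vacuum unit is $\Omega_t=e(0)$. We first recover Arveson's classification (\cite{Arv}), with a prescribed unit going to the vacuum.

\begin{cor}
Let $u$ be a normalized unit of $\E$. Then there is an isomorphism of $\Gamma(R_u)$ onto $\E^I$ which takes $\Omega$ to $u$.
\end{cor}

Proof: Let $f:[0,t]\to R_u$ be a step function with values $a^1,\ldots,a^n$ on consecutive intervals of lengths $s_1,\ldots,s_n$. Put
\[
\varepsilon(f)=\Exp(a^1)_{s_1}\cdots\Exp(a^n)_{s_n}.
\]
This vector is unchanged if the partition is refined. Passing to a common refinement and using \eqref{isom}, we get $\ip{\varepsilon(f)}{\varepsilon(g)}=e^{\ip fg}$. By Proposition \ref{inverse} the vectors $\varepsilon(f)$ are total in $\E^I_t$. So $e(f)\mapsto\varepsilon(f)$ extends to unitaries $\Gamma_t(R_u)\to\E^I_t$, which respect the multiplication and take $\Omega$ to $u$.

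To see that this family is measurable, take $s_j=t/n$ and let the $a^j$ range over a countable dense subset of $R_u$. This gives countably many measurable sections on each side, which are total in every fibre and correspond under the unitaries. \qed

\medskip

Next we recover Proposition 12 of \cite{BLM}.

\begin{cor}
The roots of $\Omega$ in $\Gamma(K)$ are exactly the one-particle sections $a^c_t=c\chi_{[0,t]}$, $c\in K$.
\end{cor}

Proof: These sections are roots, and they form a closed subspace because $\|a^c\|=\|c\|$. The units $v^c_t=e(c\chi_{[0,t]})$ belong to $U_\Omega$. By \eqref{isom} and \eqref{dual}, both $\|\Log v^c\|^2$ and $\ip{a^c}{\Log v^c}$ equal $\|c\|^2$. Hence $\Log v^c=a^c$.

Suppose a root $b$ is orthogonal to every $a^c$. Then $\gamma(\Exp(b),v^c)=0$ for all $c$, by \eqref{isom}. It follows that $\ip{\Exp(b)_t}{e(f)}=1=\ip{\Omega_t}{e(f)}$ for every step function $f$. So $\Exp(b)=\Omega$, and $b=\Log\Omega=0$. \qed

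\end{document}
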